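\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\Prog}{\mathsf{Prog}}
\newcommand{\Omit}{\mathsf{Omit}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
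\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Free}{\operatorname{Free}}

\title[Implication between Ramsey-like theorems]{Implication between Ramsey-like theorems\\ for pairs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Ramsey-like theorem for pairs asserts that every 2-coloring of $[\NN]^2$ avoiding one finite set of patterns has an infinite set avoiding another. Up to equivalence, examples include $\RT$, $\mathsf{ADS}$, $\mathsf{CAC}$, the Erd\H{o}s-Moser theorem and $\mathsf{CAC}$ for trees. We prove that no algorithm decides whether one such theorem implies another, over $\RCA$ or over $\omega$-models. More generally, every computably enumerable consequence relation is realized by Ramsey-like consequences of the Erd\H{o}s-Moser theorem. In particular, implication between arbitrary sentences of second-order arithmetic embeds computably into implication between Ramsey-like theorems for pairs and two colors.
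\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the family of statements obtained from Ramsey's theorem for pairs by forbidding finitely many patterns in the instance and finitely many in the solution. Several parts of the implication relation on this family have been described by simple finite tests. We show that the relation as a whole is undecidable, and that it contains a copy of every c.e.\ preorder.

Our framework is reverse mathematics over the base theory $\RCA$, for which we refer to Simpson~\cite{Simpson}. An $\omega$-model is a model of $\RCA$ whose integers are standard, and we identify it with a Turing ideal. The system $\WKL$ adds weak K\"onig's lemma to $\RCA$. The cohesiveness principle $\COH$ of Cholak, Jockusch and Slaman~\cite{CJS} states that for every sequence of sets, some infinite set is almost contained in each of them or in its complement.

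\subsection{Ramsey-like theorems}

A \textbf{pattern} of size $m$ is a coloring of the pairs of $\{0,\dots,m-1\}$. A set $H$ \textbf{avoids} a pattern $p$ for a coloring $f$ if there are no $x_0<\dots<x_{m-1}$ in $H$ with $f(x_a,x_b)=p(a,b)$ for all $a<b$.

\begin{definition}
Let $V$ and $W$ be finite sets of 2-colored patterns. Then $\RT(V,W)$ is the statement ``for every $f:[\NN]^2\to2$ for which $\NN$ avoids all patterns of $V$, some infinite set avoids all patterns of $W$''. A \textbf{Ramsey-like theorem} is a true statement of this form.
\end{definition}

Patey~\cite{Patey} introduced these statements, for all arities and numbers of colors, and began the program of classifying them by strength. Patterns of size three already give $\RT$, the Erd\H{o}s-Moser theorem $\EM$, and statements equivalent to $\mathsf{ADS}$ and $\mathsf{CAC}$~\cite{HS}. Cervelle, Gaudelier and Patey~\cite{CGP} compared the statements arising from the three basic patterns of this size. Among other things, they proved that the restriction of $\RT$ to semi-hereditary colorings, introduced in~\cite{DDHMS}, is equivalent to $\mathsf{CAC}$ for trees.

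For larger patterns, the known results are combinatorial criteria for particular properties. Patey~\cite{Patey} characterized the statements which imply $\mathsf{ACA}_0$ over $\omega$-models. Mimouni and Patey~\cite{MP} characterized the patterns $p$ for which $\RT(\varnothing,\{p\})$ preserves various kinds of immunity. Le Hou\'erou and Patey~\cite{LP} proved that such a theorem implies $\RT$ over $\omega$-models exactly when $p$ is a separable permutation. They ask for the structure of the Ramsey-like statements under implication over $\RCA$ \cite[Question~9.1]{LP}. Their main concern is the case $V=\varnothing$. We address the question for the full family, in which both sides may be restricted.

\subsection{Main results}

A \textbf{rule} is a pair $(K,n)$, where $K\subseteq\NN$ is finite and $n\in\NN$. Given a set of rules and $A\subseteq\NN$, let $\cl(A)$ be the least superset of $A$ which contains $n$ whenever it includes $K$ for some rule $(K,n)$.

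\begin{theorem}\label{main}
For every c.e.\ set of rules, there is a computable sequence $(\Psf_n)_{n\in\NN}$ of Ramsey-like theorems, each provable in $\RCA+\EM$, such that for every non-empty $A\subseteq\NN$ and every $n$:
\begin{itemize}
\item[(1)] if $n\in\cl(A)$, then $\RCA+\{\Psf_a\mid a\in A\}\vdash\Psf_n$;
\item[(2)] if $n\notin\cl(A)$, then $\Psf_n$ fails in some $\omega$-model of $\WKL+\COH+\{\Psf_a\mid a\in A\}$.
\end{itemize}
\end{theorem}

The gap between (1) and (2) makes the consequences independent of the chosen notion of implication.

\begin{corollary}[Undecidability]\label{undec}
There is a Ramsey-like theorem $\Psf$ such that no computable set separates the Ramsey-like theorems provable in $\RCA+\Psf$ from those which fail in some $\omega$-model of $\WKL+\COH+\Psf$. Hence implication between Ramsey-like theorems is undecidable over $\RCA$, over $\WKL$, and over $\omega$-models. Over $\RCA$, it is $\Sigma^0_1$-complete.
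\end{corollary}

\begin{corollary}[Universality]\label{univ}
Every c.e.\ preorder embeds computably into the Ramsey-like theorems under implication over $\RCA$. Moreover, there is a computable map $\varphi\mapsto\varphi^*$ from sentences of second-order arithmetic to Ramsey-like theorems such that, for all $m\geqslant1$,
\[
\RCA+\varphi_1+\dots+\varphi_m\vdash\psi
\quad\iff\quad
\RCA+\varphi_1^*+\dots+\varphi_m^*\vdash\psi^*.
\]
\end{corollary}

\begin{corollary}[Independence]\label{indep}
If $\mathsf{ZFC}$ is consistent, then there are Ramsey-like theorems $\Psf$ and $\Qsf$ such that $\RCA+\Psf\nvdash\Qsf$, but $\mathsf{ZFC}$ does not prove this separation.
\end{corollary}

The proof represents terms by nested graphs. A Horn clause then becomes the statement that a coloring which omits its premises has an infinite set omitting its conclusion, and derivations become chains of implications. The difficulty lies in the converse, since a Ramsey-like theorem may be applied to any coloring at all, and not only to those used in the simulation. We handle this with a class of finite patterns which has a Ramsey property, so that every possible application can be reduced to an intended one.

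Several ingredients come from earlier work. Simulating machines by Horn clauses is classical~\cite{Tarnlund}. The Ramsey property is proved by the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, and its use to make arbitrary colorings canonical follows Bodirsky and Pinsker~\cite{BP}. The construction of $\omega$-models relies on Seetapun's compactness argument~\cite{SS}. The property it preserves is a form of hyperimmunity in the line of Lerman, Solomon and Towsner~\cite{LST}. Its closest predecessors are the block requirements of Towsner~\cite{Towsner} and the 2-dimensional hyperimmunity of Liu and Patey~\cite{LiuP}.

\subsection{Notation}

Auxiliary patterns will take their colors in a countable set. A 2-colored pattern is called a \textbf{graph}, and its \textbf{edges} are the pairs of color 1. The order of the vertices is part of the structure. If $f$ is a coloring and $S$ is finite, then $f\uh S$ is viewed as a pattern by listing $S$ in increasing order, and is called a \textbf{subpattern} of $f$. Colorings of an infinite set are identified with colorings of $\NN$ in the same way.

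A \textbf{class} is a set of patterns closed under subpatterns. An infinite coloring \textbf{lies in} a class if all its finite subpatterns belong to it. A class of graphs is \textbf{finitely based} if it is defined by finitely many forbidden patterns. For such classes we write $\RT(\Cc,\Wc)$ for the statement that every graph lying in $\Cc$ has an infinite restriction lying in $\Wc$. Finitely based classes are closed under intersection. They are also closed under union: if two classes are defined by patterns of size at most $m$, forbid the graphs of size at most $2m$ which belong to neither. An infinite graph lies in the union if and only if it lies in one of the two classes.

The \textbf{substitution} $p[q_0,\dots,q_{m-1}]$ replaces each vertex $a$ of $p$ by a non-empty interval colored by $q_a$, and gives the color $p(a,b)$ to the pairs between the $a$th and $b$th intervals. The closure of a class $\Rc$ under substitution is a class, denoted $\Rc^*$. Every member of $\Rc^*$ of size at least 2 has the form $p[q_0,\dots,q_{m-1}]$ with $p\in\Rc$ and $m\geqslant2$.

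A \textbf{module} is an interval of vertices to which each outside vertex is joined in a single color. A pattern is \textbf{prime} if each module has at most one vertex or contains all vertices. The following observation will be used several times.
\begin{itemize}
\item[($*$)] A set inducing a prime subpattern of $p[q_0,\dots,q_{m-1}]$ either lies in one of the $m$ intervals, or meets each of them at most once.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:programs} turns rules into programs and terms into graphs. Section~\ref{sec:ramsey} introduces the auxiliary class and proves its Ramsey property. The Ramsey-like theorems are defined in Section~\ref{sec:impl}, which also contains the implications. The separations are obtained in Section~\ref{sec:sep}. Theorem~\ref{main} and its corollaries are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} lists open questions.

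\section{Programs and gadgets}\label{sec:programs}

We use finite many-sorted signatures with a distinguished sort, which is never the sort of an argument. Terms of this sort are called \textbf{atoms}. There is exactly one variable of each other sort, and no variable of the sort of atoms. A term is \textbf{ground} if it has no variable. An \textbf{assignment} $\theta$ sends variables to ground terms of the same sort, and $t\theta$ is the resulting instance of $t$.

\begin{definition}[Program]
A \textbf{clause} $t\leftarrow s_1,\dots,s_p$ consists of an atom $t$, its \textbf{head}, and of $p\geqslant0$ atoms, its \textbf{premises}. A \textbf{program} is a finite set of clauses such that:
\begin{itemize}
\item[(P1)] no variable occurs twice in a head, and each variable of a premise occurs in the head of its clause;
\item[(P2)] each clause has a variable which occurs in all its premises and in no other clause.
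\end{itemize}
For a set $B$ of ground atoms, $\Der(B)$ is the least superset of $B$ which contains $t\theta$ whenever it contains $s_1\theta,\dots,s_p\theta$, for every clause and every assignment $\theta$.
\end{definition}

\begin{lemma}\label{program}
For every c.e.\ set of rules, there are a program and a computable sequence $(w_n)$ of ground atoms such that, for all $A$ and $n$,
\[
w_n\in\Der(\{w_a\mid a\in A\})\iff n\in\cl(A).
\]
\end{lemma}

\begin{proof}
Consider non-deterministic register machines~\cite{Minsky} with an extra instruction, the query, which records the content of the first register and changes only the state. There is such a machine which, started with $n$ in its first register, searches non-deterministically for a rule $(K,n)$, queries each element of $K$, and accepts. Thus the sets of queries of its accepting runs on $n$ are exactly the sets $K$ such that $(K,n)$ is a rule.

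Give the $i$th register its own sort, with a constant $0_i$, a successor $S_i$ and a variable $X_i$. Take a symbol $H$ and a symbol $q$ for each state, all with values in the sort of atoms. The initial state $q_0$, the accepting state $q_{\mathrm{acc}}$ and the instructions leading from $q$ to $q'$ give the following clauses.
\[
\begin{array}{ll}
H(X_1)\leftarrow q_0(X_1,0_2,\dots,0_r) & \text{start}\\
q(\dots,X_i,\dots)\leftarrow q'(\dots,S_i(X_i),\dots) & \text{increment}\\
q(\dots,S_i(X_i),\dots)\leftarrow q'(\dots,X_i,\dots) & \text{decrement}\\
q(\dots,0_i,\dots)\leftarrow q'(\dots,0_i,\dots) & \text{zero test}\\
q(X_1,\dots,X_r)\leftarrow H(X_1),\ q'(X_1,\dots,X_r) & \text{query}\\
q_{\mathrm{acc}}(X_1,\dots,X_r)\leftarrow & \text{accept}
\end{array}
\]
Let $w_n=H(S_1^n(0_1))$. A derivation of $w_n$ beginning with the start clause consists of an accepting run on $n$, together with a derivation of $w_a$ for each query $a$. This gives the equivalence, and (P1) holds.

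To obtain (P2), number the clauses from 1 to $J$. For each $j$, add a sort with a single constant $c_j$ and a variable $Y_j$. Give every atom $J$ more arguments, filled by $c_1,\dots,c_{j-1},Y_j,c_{j+1},\dots,c_J$ in the $j$th clause and by $c_1,\dots,c_J$ in $w_n$. Since $Y_j$ can only be assigned $c_j$, the derivations are unchanged.
\end{proof}

From now on, we fix a program. Number the symbols of its signature from 1 to $\beta$, let $\alpha\geqslant5$ bound their arities, and put $\ell=2(\alpha+\beta)+7$. In $\{0,\dots,\ell-1\}$, the vertices other than $0$ and $\ell-1$ are \textbf{inner}, and the odd vertices $1$, $3$ and $\ell-2$ are \textbf{hubs}. Let $h_i=\{2i+2,2i+3\}$ for $1\leqslant i\leqslant\alpha+\beta$.

\begin{definition}[Gadget]
Let $F$ be the $\nu$th symbol, of arity $r$. The \textbf{gadget} of $F$ has vertices $0,\dots,\ell-1$. Its \textbf{ports} are the \textbf{outer pair} $\{0,\ell-1\}$ and the \textbf{holes} $h_1,\dots,h_r$, and are left uncolored. Its edges are:
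\begin{itemize}
\item the pairs containing a hub;
\item the pairs joining $0$ or $\ell-1$ to an odd inner vertex;
\item the pair $h_{\alpha+\nu}$, called the \textbf{tag}.
\end{itemize}
The remaining pairs have color 0. The sort of the hole $h_i$ is that of the $i$th argument of $F$.
\end{definition}

\begin{lemma}\label{gadget}
However its ports are colored by $0$ and $1$, a gadget is prime and has no clique of size $8$. It has eight vertices spanning neither an edge nor a port.
\end{lemma}

\begin{proof}
Two consecutive inner vertices have different parities, so both $0$ and $\ell-1$ distinguish them. A module containing two inner vertices therefore contains $0$ and $\ell-1$, hence every vertex. The only other intervals with at least two vertices are $\{0,1\}$ and $\{\ell-2,\ell-1\}$. The vertex 2 shows that neither is a module.

After removing $0$, $\ell-1$ and the hubs, the edges and ports form a matching. So a clique has at most $2+3+2$ vertices. Finally, the $\alpha+\beta+2\geqslant8$ even inner vertices span no edge and no port.
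\end{proof}

\begin{definition}
A \textbf{copy} of $F$ in a graph is a set of $\ell$ vertices which, listed in increasing order, agrees with the gadget of $F$ outside the ports. We define by induction when a pair \textbf{carries} a term.
\begin{itemize}
\item A pair carries a variable if it is an edge.
\item A pair carries $F(t_1,\dots,t_r)$ if it is the outer pair of a copy of $F$ whose $i$th hole carries $t_i$, for each $i$.
\end{itemize}
For an atom $t$, let $\Free(t)$ be the class of graphs in which no pair carries $t$.
\end{definition}

All vertices witnessing that $\{x,y\}$ carries a term lie between $x$ and $y$. For a fixed term, this is therefore a bounded property of the graph.

\begin{lemma}\label{free}
For every atom $t$, the class $\Free(t)$ is finitely based, is closed under substitution, and contains all graphs with at most two vertices.
\end{lemma}

\begin{proof}
The number of vertices needed to witness that a pair carries $t$ is bounded in terms of $t$, and is at least $\ell$. This gives the first and last claims.

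Suppose a pair carries a term in $p[q_0,\dots,q_{m-1}]$. If it lies in the $a$th interval, then so do all witnesses, and it carries the term in $q_a$. If it joins two intervals, then the corresponding pair of $p$ carries the term. This is clear for a variable. For any other term, the witnessing copy meets each interval at most once, by ($*$) and Lemma~\ref{gadget}. It thus projects to a copy in $p$, and the induction hypothesis applies to its holes.
\end{proof}

\section{A class with the Ramsey property}\label{sec:ramsey}

We now consider patterns whose ports are colored by the terms they are meant to carry. Let $\Omega$ consist of $0$, $1$ and all ground terms. A pair is \textbf{visible} if its color is not 0.

\begin{definition}
The \textbf{cell} of a ground term $u=F(u_1,\dots,u_r)$ is the gadget of $F$, with the $i$th hole colored $u_i$ and the outer pair colored $u$. We also call it an $F$-cell. A \textbf{book} is a set of vertices, three of which are each joined by visible pairs to all other vertices of the set.

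For a set $U$ of ground atoms, $\Rc_U$ is the class of $\Omega$-colored patterns which use no color from $U$, and in which every book induces a subpattern of a cell.
\end{definition}

\begin{lemma}\label{rigid}
Let $d\in\Rc_U$, and let $c$ be a graph on a set $Y$ of vertices of $d$, all of whose edges are visible in $d$. Then:
\begin{itemize}
\item[(1)] $c$ has no clique of size $8$;
\item[(2)] if $Y$ is a copy of $F$ in $c$, then $d\uh Y$ is an $F$-cell.
\end{itemize}
\end{lemma}

\begin{proof}
A clique of size 8 would be a book, hence would embed in a cell, against Lemma~\ref{gadget}. For (2), the hubs make $Y$ a book of size $\ell$, so $d\uh Y$ is a whole cell. The tag of $F$ is visible in this cell, which is therefore an $F$-cell.
\end{proof}

A \textbf{clean cover} of a pattern is a family of sets of vertices, any two of which share at most two vertices, such that every set of at least three vertices whose pairs are all visible is included in a member of the family.

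\begin{lemma}\label{glue}
Suppose $d$ uses no color from $U$, and has a clean cover whose members induce patterns of $\Rc_U$. Then $d\in\Rc_U$.
\end{lemma}

\begin{proof}
Take a book and its three special vertices. Together with any vertex of the book, they lie in a member of the cover. All these members share three vertices, so they coincide, and the book lies in a single member.
\end{proof}

In particular, finitely many patterns of $\Rc_U$, placed side by side and joined by the color 0, form a pattern of $\Rc_U$.

We also define a pattern $T(s,\theta)$ for each non-variable term $s=F(s_1,\dots,s_r)$ and assignment $\theta$. Start from the cell of $s\theta$. For each $s_i$ which is not a variable, insert $T(s_i,\theta)$ into the $i$th hole, identifying its first and last vertices with the two vertices of the hole. Both constructions give this pair the color $s_i\theta$. All remaining pairs receive the color 0. The initial cell and the inserted patterns form a clean cover. Since proper subterms are not atoms, Lemma~\ref{glue} gives, by induction,
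\begin{equation}\label{tree}
s\theta\notin U\implies T(s,\theta)\in\Rc_U.
\end{equation}
Moreover, suppose $\phi:\Omega\to2$ fixes $0$ and $1$, and sends $\theta(X)$ to 1 for each variable $X$ of $s$. Then the first and last vertices of $\phi\circ T(s,\theta)$ form a pair carrying $s$.

\begin{proposition}\label{ramsey}
For every $d\in\Rc_U$ there is some $e\in\Rc_U$ with the following property. For every graph $c$ on the vertices of $e$, there are a set $S$ and a map $\phi:\Omega\to2$ such that $e\uh S=d$ and $c\uh S=\phi\circ d$.
\end{proposition}

\begin{proof}
We may assume that $d$ has size $n\geqslant3$. Let $D$ be its set of colors. Choose $N$ so that every coloring of the pairs of $\{0,\dots,N-1\}$ with $2^{|D|}$ colors has a homogeneous set of size $n$.

\smallskip
\textbf{Idea.} We run the partite construction~\cite{NR}, and check that the occurrences of $d$ which it produces form a clean cover.

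\smallskip
\textbf{Construction.} A \textbf{picture} is a finite set divided into parts $V_0,\dots,V_{N-1}$, in which some pairs joining different parts have a label in $D$, together with a family of distinguished sets. We require that:
\begin{itemize}
\item[(a)] each distinguished set has $n$ vertices, lying in distinct parts, and its pairs are labeled according to $d$ when it is listed in the order of the parts;
\item[(b)] two distinguished sets share at most two vertices;
\item[(c)] every set of at least three vertices whose pairs are all labeled is included in a distinguished set.
\end{itemize}
The initial picture is the disjoint union of one distinguished set for each choice of $n$ parts.

We treat the triples $(i,j,z)$ with $i<j<N$ and $z\in D$ one after the other. Let $\Pc$ be the current picture, and let $E$ be its set of pairs of label $z$ between $V_i$ and $V_j$. If $E$ is empty, do nothing. Otherwise, by the Hales-Jewett theorem~\cite{HJ}, choose $h$ such that every 2-coloring of $E^h$ has a monochromatic combinatorial line.

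The new $i$th and $j$th parts are $V_i^h$ and $V_j^h$. A pair $(x,y)\in V_i^h\times V_j^h$ has label $z$ if all its coordinate pairs $(x_k,y_k)$ do, so these pairs are identified with $E^h$. It has label $z'\neq z$ if all its coordinate pairs have label $z$ or $z'$, and at least one has label $z'$. Otherwise it has no label.

Each line $L$ of $E^h$ gives an embedding of $V_i\cup V_j$ into the new parts. The image of $v$ has $v$ on the moving coordinates. On each fixed coordinate, it has the endpoint of the fixed pair which lies in the part of $v$. This embedding preserves labels and the absence of labels, and maps $E$ onto $L$. Extend it to a duplicate $\Pc_L$ of $\Pc$, using fresh vertices in all other parts, disjointly for different lines. No further pair is labeled. The new distinguished sets are those of the pictures $\Pc_L$.

\smallskip
\textbf{Verification.} The result is a picture. Property (a) is clear. Distinguished sets from different duplicates can meet only in the parts $i$ and $j$, which gives (b). A set as in (c) has a vertex outside these two parts. This vertex belongs to a unique $\Pc_L$, and has labeled pairs only inside $\Pc_L$. Hence the set lies in $\Pc_L$, and (c) for $\Pc$ applies.

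Order the final picture by parts, and arbitrarily inside each part. Let $e$ color each pair by its label, or by 0 if it has none. The distinguished sets form a clean cover, so $e\in\Rc_U$ by Lemma~\ref{glue}.

Let $c$ be a graph on these vertices. Going backwards through the steps and choosing a monochromatic line each time, we find a duplicate of the initial picture and maps $\phi_{ij}:D\to2$ such that, in this duplicate, every pair of label $z$ between the parts $i$ and $j$ has $c$-color $\phi_{ij}(z)$. By the choice of $N$, there are $n$ parts on which $\phi_{ij}$ does not depend on $i$ and $j$. The distinguished set of this duplicate lying in these parts is the required $S$.
\end{proof}

\section{Implications}\label{sec:impl}

Let $\pi:\Omega\to2$ send $1$ to $1$ and every other color to $0$. Let $\Sc$ be the closure under substitution of $\{\pi\circ d\mid d\in\Rc_\varnothing\}$. Let $\Dc$ be the class of graphs all of whose subpatterns of size at most $\ell^3$ belong to $\Sc$. This class is finitely based.

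\begin{definition}
Let $\Cc_0$ be the class of graphs in which no pair carries a premise of the program, and whose complement has no copy of any symbol. Let $\Wc_0$ be the class of graphs in which no pair carries a head of the program. For a ground atom $w$, we define
\[
\Prog=\RT(\Cc_0,\Wc_0),\qquad \Omit(w)=\RT(\Dc,\Free(w)).
\]
\end{definition}

To use a clause under an assignment, we add as edges the pairs which carry the assigned terms. The next lemma shows that this neither creates nor destroys copies. It is the reason for the definition of $\Dc$.

\begin{lemma}\label{flag}
Fix a finite set $\Theta$ of ground terms. The following is provable in $\RCA$. Let $f$ be a graph lying in $\Dc$. Call a pair \textbf{marked} if it carries a member of $\Theta$ in $f$, and let $c$ be obtained from $f$ by making all marked pairs edges. Then:
\begin{itemize}
\item[(1)] $f$ and $c$ have the same copies of each symbol;
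\item[(2)] if a hole of such a copy is an edge of $c$, then it carries in $f$ a member of $\Theta$ of the same sort as the hole;
\item[(3)] the complement of $c$ has no copy of any symbol.
\end{itemize}
\end{lemma}

\begin{proof}
The graph $c$ exists by $\Delta^0_1$-comprehension. Let $Y$ be a copy of a symbol $F$ in $f$, in $c$, or in the complement of $c$. For each marked pair of $Y$, choose a term of $\Theta$ which it carries, and a copy in $f$ of the outermost symbol of this term which witnesses it. Let $\widehat Y$ be the union of $Y$ and of these witnessing copies. Since $|\widehat Y|\leqslant\ell^3$, we can write
\[
f\uh\widehat Y=(\pi\circ d)[q_0,\dots,q_{m-1}]\qquad\text{with }d\in\Rc_\varnothing\text{ and }m\geqslant2.
\]
Only finitely many graphs can occur as $f\uh\widehat Y$. We fix a decomposition of each one in advance, so that the argument takes place in $\RCA$. The least and greatest elements of $\widehat Y$ belong to $Y$, so $Y$ meets at least two of the $m$ intervals.

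We claim that the traces of these intervals on $Y$ are modules of $c\uh Y$. Let $x,x'\in Y$ lie in one interval, and let $y\in Y$ lie in another. We have $f(x,y)=f(x',y)$. Suppose $\{x,y\}$ is marked. By ($*$), its witnessing copy meets each interval at most once. Replacing $x$ by $x'$ gives a copy of the same symbol with the same holes, since holes consist of inner vertices. So $\{x',y\}$ is marked as well. The claim follows by symmetry.

The traces are thus modules of both $f\uh Y$ and $c\uh Y$, and one of these graphs is prime. Hence $Y$ meets each interval at most once, and we may identify it with a set of vertices of $d$. Each witnessing copy also meets each interval at most once, so it projects to a copy in $\pi\circ d$. By Lemma~\ref{rigid}(2), this projection is a cell of $d$. Consequently:
\begin{quote}
each marked pair of $Y$ is colored in $d$ by a term, whose sort is that of the member of $\Theta$ chosen for this pair.
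\end{quote}
In particular, every edge of $c\uh Y$, and so every edge of $f\uh Y$, is visible in $d$.

If $Y$ were a copy in the complement of $c$, then $c\uh Y$ would have a clique of size 8 by Lemma~\ref{gadget}. This contradicts Lemma~\ref{rigid}(1) and proves (3). In the other two cases, $d\uh Y$ is an $F$-cell by Lemma~\ref{rigid}(2). Then $f\uh Y=\pi\circ(d\uh Y)$ is a copy of $F$, and only its ports can be marked. This proves (1). Its holes are not edges of $f$, so a hole which is an edge of $c$ is marked, and (2) follows from the displayed statement.
\end{proof}

\begin{proposition}\label{implies}
If $w\in\Der(B)$, then $\RCA+\Prog+\{\Omit(v)\mid v\in B\}\vdash\Omit(w)$.
\end{proposition}

\begin{proof}
We use an external induction on the derivation of $w$. The case $w\in B$ is trivial. Suppose $w=t\theta$ for a clause $t\leftarrow s_1,\dots,s_p$, where each $\Omit(s_i\theta)$ has already been proved. Let $f$ lie in $\Dc$. After $p$ successive restrictions to infinite sets, we may assume that no pair carries any $s_i\theta$ in $f$.

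Let $\Theta=\{\theta(X)\mid X\text{ occurs in }t\}$, which has at most one term of each sort. Define $c$ as in Lemma~\ref{flag}. We check that $c$ lies in $\Cc_0$. The condition on its complement is part (3) of that lemma. By parts (1) and (2), a pair carrying $s_i$ in $c$ would carry $s_i\theta$ in $f$, so there is no such pair. By (P2), a premise of any other clause contains a variable whose sort is not represented in $\Theta$. By part (2), no pair carries such a premise in $c$.

By $\Prog$, there is an infinite set $H$ such that no pair carries $t$ in $c\uh H$. Suppose a pair carried $t\theta$ in $f\uh H$. The copies involved would be copies in $c$, by part (1), and the holes corresponding to variables of $t$ would be marked. So the pair would carry $t$ in $c\uh H$, a contradiction. Thus $H$ is a solution to $\Omit(w)$ for $f$.
\end{proof}

Exchanging the two colors lets us merge $\Prog$ and $\Omit(w)$ into one statement.

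\begin{lemma}\label{merge}
From a ground atom $w$, one can compute a Ramsey-like theorem which is equivalent to $\Prog\wedge\Omit(w)$ over $\RCA$, and is provable in $\RCA+\EM$.
\end{lemma}

\begin{proof}
Write $\overline{\Cc}$ for the class of complements of the graphs in $\Cc$, and take
\[
\RT\bigl(\Cc_0\cup\overline{\Dc},\ \Wc_0\cap\overline{\Free(w)}\bigr).
\]
Its forbidden patterns are computable from $w$, since $\Cc_0$, $\Wc_0$ and $\Dc$ are fixed. A graph lying in $\Cc_0$ has no copies in its complement, so it already lies in $\overline{\Free(w)}$. For these instances, the statement is $\Prog$. A graph lying in $\overline{\Dc}$ has no copies, by Lemma~\ref{flag}(3) with $\Theta=\varnothing$, so it already lies in $\Wc_0$. For these instances, the statement is $\Omit(w)$ with the colors exchanged.

In every gadget, $\{0,1\}$ and $\{1,2\}$ are edges, while $\{0,2\}$ has color 0. A set on which both colors are transitive therefore contains no copy, in the graph or in its complement. Such a set is a solution, and $\EM$ provides an infinite one.
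\end{proof}

\section{Separations}\label{sec:sep}

\begin{definition}
A statement $\RT(\Cc,\Wc)$ \textbf{spares} a class $\Rc$ if for every $d\in\Rc$ there is some $e\in\Rc$ with the following property: for every $c\in\Cc$ of the same size as $e$, there is a set $S$ such that $e\uh S=d$ and $c\uh S\in\Wc$.
\end{definition}

\begin{proposition}\label{spares}
Let $U=\Der(B)$. Then $\Prog$ spares $\Rc_U$, and so does $\Omit(w)$ for each $w\in U$.
\end{proposition}

\begin{proof}
We first analyze the graphs $\phi\circ d$, where $d\in\Rc_U$ and $\phi:\Omega\to2$. Suppose such a graph has a copy of some symbol. If $\phi(0)=1$, then the eight vertices given by Lemma~\ref{gadget} are pairwise joined by visible pairs of $d$, against Lemma~\ref{rigid}(1). So $\phi(0)=0$, and all edges of $\phi\circ d$ are visible in $d$. By Lemma~\ref{rigid}(2), every copy of a symbol $F$ in $\phi\circ d$ is an $F$-cell of $d$. Looking at its tag, we get $\phi(1)=1$. An induction on subterms now gives the following.
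\begin{itemize}
\item[($**$)] Let $t$ be an atom in which no variable is repeated. If a pair carries $t$ in $\phi\circ d$, then $\phi$ fixes 0 and 1, and this pair has color $t\theta$ in $d$ for some $\theta$. Moreover, for each variable $X$ of $t$, the term $\theta(X)$ is a color of $d$ and $\phi(\theta(X))=1$.
\end{itemize}
Here $\theta(X)$ is the color of the hole which corresponds to the unique occurrence of $X$.

If $w\in U$, then $w$ is not a color of $d$, so $\phi\circ d\in\Free(w)$ for every $\phi$. Proposition~\ref{ramsey} then shows that $\Omit(w)$ spares $\Rc_U$.

For $\Prog$, fix $d\in\Rc_U$. Consider the patterns $T(s,\theta)$, where $s$ is a premise, $\theta$ sends the variables of $s$ to colors of $d$, and $s\theta\notin U$. There are finitely many of them. By \eqref{tree} and Lemma~\ref{glue}, some $d'\in\Rc_U$ contains all of them, as well as $d$. Let $e$ be given by Proposition~\ref{ramsey} for $d'$, and let $c\in\Cc_0$ have the size of $e$. There is an occurrence of $d'$ in $e$ on which $c$ equals $\phi\circ d'$, for some $\phi$. Hence $\phi\circ d'\in\Cc_0$, and it suffices to prove that $\phi\circ d\in\Wc_0$.

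Otherwise, a pair of $\phi\circ d$ carries the head $t$ of some clause. Take $\theta$ as in ($**$). Since $t\theta$ is a color of $d$, it is not in $U$. As $U$ is closed under the clause, one of its premises $s$ satisfies $s\theta\notin U$. By (P1), $T(s,\theta)$ is a subpattern of $d'$, and some pair of $\phi\circ T(s,\theta)$ carries $s$. This contradicts $\phi\circ d'\in\Cc_0$.
\end{proof}

The rest of this section turns this finite property into a model. A coloring $g$ is \textbf{stable} if $\lim_y g(x,y)$ exists for every $x$.

\begin{theorem}\label{model}
Let $\Rc$ be a class with countably many colors, containing a pattern of size $2$. Let $\Gamma$ be a set of statements $\RT(\Cc,\Wc)$, each of which spares $\Rc$. Assume that each of these classes $\Wc$ is closed under substitution and contains all graphs with at most two vertices.

Then some $\omega$-model of $\WKL+\COH+\Gamma$ contains a stable coloring $g$ lying in $\Rc^*$ such that, for every infinite set $H$ of the model, every pattern of $\Rc$ is a subpattern of $g\uh H$.
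\end{theorem}

A \textbf{block} is a non-empty finite set of integers. Sequences of blocks are always increasing, in the sense that each block lies above the previous one. An \textbf{array} is an infinite sequence of blocks. Given $g$, a sequence of blocks \textbf{exhibits} a pattern $d$ of size $m$ if it has a subsequence $B_0<\dots<B_{m-1}$ such that $g$ is constantly $d(a,b)$ on $B_a\times B_b$, for all $a<b$. This remains true if the blocks are replaced by non-empty subsets.

\begin{lemma}\label{generic}
There are a set $Z_0$ and a stable $Z_0$-computable coloring $g$ lying in $\Rc^*$, such that every $Z_0$-computable array exhibits every pattern of $\Rc$.
\end{lemma}

\begin{proof}
Let $Z_0$ compute an enumeration of $\Rc$, and let $z$ be the color of some pattern of size 2 in $\Rc$. List all pairs $(\Delta_n,d_n)$, each infinitely often, where $\Delta_n$ is a $Z_0$-computable enumeration of a finite or infinite sequence of blocks, and $d_n\in\Rc$ has size at least 2. The $n$th requirement is that $\Delta_n$ exhibits $d_n$ if it is infinite.

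\smallskip
\textbf{Construction.} Requirement $n$ has markers $\mu_0<\dots<\mu_j$, where $j<|d_n|$ is its \textbf{phase}. Initially, its only marker is 0. The first marker of requirement $n+1$ will always be the last marker of requirement $n$.

At stage $s$, look for the least $n\leqslant s$, in a phase $j<|d_n|-1$, such that $\Delta_n$ has already enumerated a block included in $[\mu_j,s)$. If there is one, it acts: it receives the new marker $\mu_{j+1}=s$, and every later requirement is reset to have the single marker $s$.

Then define $g(x,s)$ for $x<s$. If $x\in[\mu_a,\mu_{a+1})$ for two consecutive markers of some requirement $n$, whose phase is now $j$, let $g(x,s)=d_n(a,j)$. These intervals are pairwise disjoint. For every other $x$, let $g(x,s)=z$.

\smallskip
\textbf{Verification.} By induction on $n$, each requirement acts finitely often. Let $\mu_0<\dots<\mu_j$ be the final markers of requirement $n$, and put $\mu_{j+1}=\infty$. For $a<b\leqslant j$, the coloring $g$ is constantly $d_n(a,b)$ on $[\mu_a,\mu_{a+1})\times[\mu_b,\mu_{b+1})$. If $\Delta_n$ is infinite, then $j=|d_n|-1$, and each of these $j+1$ intervals includes a block of $\Delta_n$. So the requirement is met. Infinitely many requirements thus end in a positive phase. Every $x$ therefore lies between two consecutive final markers of some requirement, and $g$ is stable.

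We finally show that $g\uh[\mu_0,s]\in\Rc^*$ whenever $\mu_0$ is the first marker of some requirement $n$ at the end of stage $s$. We use induction on $s$ and, for fixed $s$, downward induction on $n$. For large $n$, no requirement has acted after stage $\mu_0$, so the pattern is constantly $z$. In general, $g\uh[\mu_0,s]$ is obtained by substituting, into an initial segment of $d_n$, the restrictions of $g$ to
\[
[\mu_0,\mu_1),\ \dots,\ [\mu_{j-1},\mu_j),\ [\mu_j,s].
\]
These restrictions are in $\Rc^*$ by the induction hypothesis for requirement $n+1$, at the stages $\mu_1-1,\dots,\mu_j-1$ and $s$. Taking $n=0$ shows that $g$ lies in $\Rc^*$.
\end{proof}

Fix such a coloring $g$. Call a set $Z$ \textbf{weak} if it computes $g$ and every $Z$-computable array exhibits every pattern of $\Rc$. In particular, $Z_0$ is weak.

Given $Z$, an \textbf{operator} is a $Z$-computable map $\Phi$ from finite sets to finite sequences of blocks, such that $\Phi(\sigma)$ is an initial segment of $\Phi(\tau)$ whenever $\sigma$ is an initial segment of $\tau$. For infinite $G$, let $\Phi(G)$ be the union of its values on the initial segments of $G$. Every $G\oplus Z$-computable array has this form. So $G\oplus Z$ is weak as soon as, for every operator $\Phi$ and every $d\in\Rc$ of size at least 2, the following requirement holds:
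\[
\mathcal{Q}_{\Phi,d}:\quad\Phi(G)\text{ is finite or exhibits }d.
\]

\begin{lemma}\label{basis}
Let $Z$ be weak.
\begin{itemize}
\item[(1)] There is an $\omega$-model $\Mc\ni Z$ of $\WKL$ such that $Y\oplus Z$ is weak for every $Y\in\Mc$.
\item[(2)] Every $Z$-computable sequence of sets has a cohesive set $G$ such that $G\oplus Z$ is weak.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Iterating the relativized hyperimmune-free basis theorem~\cite{JS}, choose $\Mc$ so that each of its functions is dominated by a $Z$-computable function. Given an array in $\Mc$, there is then a $Z$-computable array of intervals, each of which includes a block of the given array. Every pattern exhibited by the intervals is exhibited by these blocks.

(2) Use Mathias conditions $(\sigma,X)$, where $X$ is infinite and $Z$-computable. Cohesiveness is obtained by shrinking $X$. Consider $\mathcal{Q}_{\Phi,d}$ and a condition $(\sigma,X)$. If some extension $(\tau,Y)$ satisfies $\Phi(\tau\cup\rho)=\Phi(\tau)$ for all finite $\rho\subseteq Y$, it forces $\Phi(G)$ to be finite. Otherwise, a $Z$-computable search builds a set $X'\subseteq X$ such that $\Phi(\sigma\cup X')$ is infinite. This array exhibits $d$ because $Z$ is weak. A finite initial segment of $\sigma\cup X'$ witnesses this, and yields an extension forcing the requirement.
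\end{proof}

\begin{proposition}\label{preserve}
Let $Z$ be weak, and let $\RT(\Cc,\Wc)$ be as in Theorem~\ref{model}. Every $Z$-computable instance $f$ has a solution $G$ such that $G\oplus Z$ is weak.
\end{proposition}

\begin{proof}
By Lemma~\ref{basis}(2), after enlarging $Z$ and restricting $f$ to a cohesive set, we may assume that $f$ is stable. Fix $\Mc$ as in Lemma~\ref{basis}(1).

A finite set $\sigma$ is \textbf{valid} if $f\uh(\sigma\cup\{y\})\in\Wc$ for all large $y$. A \textbf{condition} is a pair $(\sigma,X)$ such that $\sigma$ is valid, $X\in\Mc$ is infinite and lies above $\sigma$, and $f(x,y)=\lim_z f(x,z)$ for all $x\in\sigma$ and $y\in X$. Conditions are ordered as in Mathias forcing.

If $\rho\subseteq X$ is valid, then so is $\sigma\cup\rho$, because $\Wc$ is closed under substitution. For every infinite $Y\subseteq X$ in $\Mc$, the set $\sigma\cup\rho$ and a tail of $Y$ then form an extension of $(\sigma,X)$. Singletons are valid, so every sufficiently generic $G$ is infinite, and $f\uh G$ lies in $\Wc$. It remains to show that each $\mathcal{Q}_{\Phi,d}$ can be forced below any condition.

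Suppose that no extension of $(\sigma,X)$ forces $\mathcal{Q}_{\Phi,d}$, and write $\Psi(\rho)=\Phi(\sigma\cup\rho)$. Then every valid $\rho\subseteq X$ has the following two properties.
\begin{itemize}
\item[(A)] For all large $u$, the sequence $\Psi(\rho)$ followed by $\{u\}$ does not exhibit $d$.
\item[(B)] For every $u$ and every infinite $Y\subseteq X$ in $\Mc$, there is a finite $\rho'\subseteq Y$ above $\rho$ such that $f\uh\rho'\in\Wc$ and $\Psi(\rho\cup\rho')$ has a block above $u$.
\end{itemize}
Indeed, if (A) fails, then by stability of $g$ every array extending $\Psi(\rho)$ exhibits $d$. If (B) fails, then $\sigma\cup\rho$ and a tail of $Y$ force $\Phi(G)$ to be finite.

Let $e\in\Rc$ be given for $d$ by the definition of sparing, and let $m$ be its size.

\smallskip
\textbf{Idea.} We build an array in $\Mc$ whose $j$th block contains outputs of $\Psi$ produced from a finite set $E_j$. This array must exhibit $e$. The graph which $f$ induces between the sets $E_j$ then lets us assemble a partial solution whose outputs exhibit $d$.

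\smallskip
\textbf{Construction.} We define blocks $E_0<E_1<\cdots$ included in $X$, and an array of intervals $I_j=[u_j,v_j)$. At step $j$, put $D=E_0\cup\dots\cup E_{j-1}$, and search for $E_j$ and $I_j$, above the previous ones, such that the following hold.
\begin{itemize}
\item[(i)] For each $x\in D$, the color $f(x,y)$ is the same for all $y\in E_j$.
\end{itemize}
Call $\rho\subseteq D$ \textbf{active} at step $j$ if $f\uh(\rho\cup\{y\})\in\Wc$ for $y\in E_j$.
\begin{itemize}
\item[(ii)] For each active $\rho$, the integer $u_j$ lies above all blocks of $\Psi(\rho)$, and $\Psi(\rho)$ followed by $\{u_j\}$ does not exhibit $d$.
\item[(iii)] Every partition of $E_j$ into $2^m$ possibly empty parts has a part $E$ with this property: for each active $\rho$, there is some $\rho'\subseteq E$ such that $f\uh\rho'\in\Wc$ and $\Psi(\rho\cup\rho')$ has a block included in $I_j$.
\end{itemize}
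These conditions are decidable in $X\oplus Z$. By (ii), the sets $\rho'$ in (iii) are non-empty. Since the empty set is active, $E$ is non-empty too.

\smallskip
\textbf{Verification.} We first show that the search ends. Let $X'$ be a tail of $X$, above $D$, on which $f(x,\cdot)$ has reached its limit for each $x\in D$. Any block $E_j\subseteq X'$ satisfies (i), and makes the active sets exactly the valid subsets of $D$. By (A), every large $u_j$ satisfies (ii). Fix one.

Call $Y\subseteq X'$ \textbf{rich} if, for each valid $\rho\subseteq D$, there is a finite $\rho'\subseteq Y$ such that $f\uh\rho'\in\Wc$ and $\Psi(\rho\cup\rho')$ has a block above $u_j$. The partitions of $X'$ into $2^m$ parts, none of which is rich, form a $\Pi^0_1$ class relative to $X\oplus Z$. If this class were non-empty, it would have a member in $\Mc$, and an infinite part of that member would contradict (B). By compactness, some finite $E_j\subseteq X'$ has a rich part in each of its partitions. A large $v_j$ then gives (iii).

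The array $(I_j)$ belongs to $\Mc$, so it exhibits $e$, say at the indices $j_0<\dots<j_{m-1}$. For each $a<m$, partition $E_{j_a}$ according to the colors which its elements take towards the sets $E_{j_b}$ with $a<b<m$. This is well defined by (i), and there are at most $2^m$ parts. Let $E'_a$ be the part given by (iii). For $a<b$, the coloring $f$ has a constant value $c(a,b)$ on $E'_a\times E'_b$. Picking one element in each $E'_a$ shows that $c\in\Cc$. By the choice of $e$, there is a set $S=\{a_0<\dots<a_r\}$ such that $e\uh S=d$ and $c\uh S\in\Wc$.

We choose non-empty sets $\rho_k\subseteq E'_{a_k}$ with $f\uh\rho_k\in\Wc$, for $k<r$. Suppose $k\leqslant r$ and $\rho_0,\dots,\rho_{k-1}$ have been chosen, and let $\tau_k$ be their union. For $y\in E'_{a_k}$, the graph $f\uh(\tau_k\cup\{y\})$ is obtained by substituting members of $\Wc$ into $c\uh\{a_0,\dots,a_k\}$. It thus belongs to $\Wc$, so $\tau_k$ is active at step $j_{a_k}$. If $k<r$, then (iii) provides $\rho_k$ such that $\Psi(\tau_k\cup\rho_k)$ has a block included in $I_{j_{a_k}}$.

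In the end, $\tau_r$ is active at step $j_{a_r}$, and $\Psi(\tau_r)$ has a block included in $I_{j_{a_k}}$ for each $k<r$. These blocks, followed by $\{u_{j_{a_r}}\}\subseteq I_{j_{a_r}}$, exhibit $e\uh S=d$. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
The set $\Gamma$ is countable. Starting from $Z_0$, use Lemma~\ref{basis} and Proposition~\ref{preserve} to build weak sets $Z_0\leqslant_TZ_1\leqslant_T\cdots$, so that every instance of weak K\"onig's lemma, of $\COH$ or of a member of $\Gamma$ which is computable in some $Z_n$ has a solution computable in a later one. The Turing ideal they generate is a model of $\WKL+\COH+\Gamma$ containing $g$. If $H$ is an infinite set in this ideal, then the array of its singletons exhibits every pattern of $\Rc$.
\end{proof}

\section{Undecidability and universality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
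Take the program and the atoms $w_n$ of Lemma~\ref{program}. Let $\Psf_n$ be the Ramsey-like theorem equivalent to $\Prog\wedge\Omit(w_n)$ given by Lemma~\ref{merge}. Fix a non-empty set $A$, and let $U=\Der(\{w_a\mid a\in A\})$. Over $\RCA$, the set $\{\Psf_a\mid a\in A\}$ is equivalent to
\[
\Gamma=\{\Prog\}\cup\{\Omit(w_a)\mid a\in A\}.
\]

If $n\in\cl(A)$, then $w_n\in U$, and (1) follows from Proposition~\ref{implies}.

Suppose $n\notin\cl(A)$, so that $w_n\notin U$. By Lemma~\ref{free} and Proposition~\ref{spares}, Theorem~\ref{model} applies to $\Gamma$ and $\Rc_U$. Consider the resulting model and coloring $g$. Since $g$ lies in $\Rc_U^*\subseteq\Rc_\varnothing^*$, the graph $\pi\circ g$ lies in $\Sc$, hence in $\Dc$. It is therefore an instance of $\Omit(w_n)$ in the model.

By \eqref{tree}, the pattern $T(w_n,\varnothing)$ belongs to $\Rc_U$. It is thus a subpattern of $g\uh H$ for every infinite set $H$ of the model. Hence some pair carries $w_n$ in $(\pi\circ g)\uh H$, and $H$ is not a solution. So $\Omit(w_n)$ fails in the model, and so does $\Psf_n$.
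\end{proof}

\begin{proof}[Proof of Corollary~\ref{undec}]
Let $C$ be a $\Sigma^0_1$-complete set containing 0. Apply Theorem~\ref{main} to the rules $(\varnothing,n)$ for $n\in C$, and let $\Psf=\Psf_0$. Then $\cl(\{0\})=C$. So $\RCA+\Psf\vdash\Psf_n$ when $n\in C$, and $\Psf_n$ fails in an $\omega$-model of $\WKL+\COH+\Psf$ when $n\notin C$. A computable separating set would decide $C$. The same map $n\mapsto\Psf_n$ reduces $C$ to implication over $\RCA$, which is a $\Sigma^0_1$ relation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{univ}]
For a c.e.\ preorder $\preccurlyeq$, use the rules $(\{a\},n)$ with $n\preccurlyeq a$. Then $\Psf_a$ implies $\Psf_n$ if and only if $n\preccurlyeq a$.

For the second claim, enumerate the sentences of second-order arithmetic as $(\varphi_n)$. Use the rules $(K,n)$ such that $\RCA+\{\varphi_a\mid a\in K\}\vdash\varphi_n$, and put $\varphi_n^*=\Psf_n$.
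\end{proof}

\begin{proof}[Proof of Corollary~\ref{indep}]
Keep the notation of the proof of Corollary~\ref{undec}. The set of all $n$ for which $\mathsf{ZFC}$ proves that $\RCA+\Psf\nvdash\Psf_n$ is c.e. It is disjoint from $C$, since $\mathsf{ZFC}$ is consistent and proves all true $\Sigma^0_1$ sentences. As the complement of $C$ is not c.e., some $n\notin C$ lies outside this set. Take $\Qsf=\Psf_n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

By Theorem~\ref{main}, the comparison carried out in~\cite{CGP} for patterns on three vertices cannot be extended to an algorithm for all finite sets of patterns. This is already so for two colors and for consequences of $\EM$. It leaves room for decidable criteria on subfamilies, or for a fixed target, such as those of~\cite{Patey,MP,LP}.

Our simulation stores the premises of a clause in the restriction on the instances. It says nothing about statements without such a restriction.

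\begin{question}
Is it decidable, given patterns $p$ and $q$, whether $\RT(\varnothing,\{p\})$ implies $\RT(\varnothing,\{q\})$?
\end{question}

In Corollary~\ref{undec} the hypothesis is fixed and the conclusion varies. One may instead fix the conclusion.

\begin{question}
Is it decidable whether a finite conjunction of Ramsey-like theorems implies $\RT$ over $\omega$-models?
\end{question}

Finally, implication over $\omega$-models is a $\Pi^1_1$ relation, and we have only shown that it is $\Sigma^0_1$-hard.

\begin{question}
What is the exact complexity of implication between Ramsey-like theorems over $\omega$-models?
\end{question}

\end{document}
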